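\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Online Fair Division with Bounded Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online allocation of indivisible items to $n$ agents with additive valuations when the algorithm has a reordering buffer: it knows nothing about future items, but may keep a limited number of items unallocated. Amanatidis et al.\ (NeurIPS 2026) showed that a buffer of size $(n-1)k$ suffices for envy-freeness up to one item (EF1) if each agent uses at most $k$ distinct values. For unrestricted values, they obtained an approximation that deteriorates with the ratio between the values. We prove that an exactly EF1 final allocation requires no restriction on the values. A deterministic polynomial-time algorithm with a buffer of size $4n^7$ returns an EF1 allocation of arbitrary additive goods whenever the sequence ends, and the same holds for chores. Hence, the number of decisions that must be kept open depends on neither the number of items nor their values. It does have to grow with $n$: a buffer smaller than $\lfloor n/2\rfloor$ allows no positive approximation of EF1 for goods. Our algorithm builds on an idea of Neoh and Teh (2026), who select a few goods online in order to cap the values of all other goods. We add a second selection that caps the \emph{differences} between values, which is what makes the guarantee exact.
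\end{abstract}

\section{Introduction}

Resources often have to be divided before all of them are known. Donations reach a food bank throughout the week, and a team receives new tasks while earlier ones are still being assigned. Such situations are the subject of \emph{online fair division}, in which indivisible items appear one after another and an item cannot be taken back once it has been handed out \citep{AleksandrovEtAl2015,AleksandrovWalsh2020}.

The standard benchmark for indivisible items is \emph{envy-freeness up to one item (EF1)}: an agent may prefer another bundle to her own, but only by the value of a single item \citep{LiptonEtAl2004,Budish2011}. When all items are available at once, the round-robin algorithm meets this benchmark for additive goods and for additive chores \citep{CaragiannisEtAl2019,AzizEtAl2022}. When every good must be allocated on arrival, a deterministic algorithm cannot even approximate it \citep{NeohPetersTeh2026}. Information about the future is of limited help. \citet{NeohTeh2026Frequency} proved that an algorithm that is told the multiset of every agent's values can achieve a positive approximation only when there are at most four agents.

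A different remedy is to postpone a few decisions. \citet{AmanatidisEtAl2026} equipped the algorithm with a \emph{reordering buffer}, in which a limited number of items can wait, and asked whether the size of the buffer can be independent of the number $m$ of items. They showed that size $(n-1)k$ is enough for $n$ agents who each use at most $k$ distinct values; their algorithm moreover keeps the allocated items EF1 at every step. For general additive valuations, however, $k$ can be as large as $m$. In that case, they obtained an approximation of EF1 whose quality depends on the largest ratio between two nonzero values of an agent. This leaves open whether a buffer whose size depends only on $n$ suffices for general additive valuations. To our knowledge, the answer was unknown even if only the final allocation has to be fair.

In this paper, we settle the question for the final allocation: a buffer of size polynomial in $n$ suffices for exact EF1, for goods as well as for chores.

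\subsection{Our Results}

We work in the buffer model of \citet{AmanatidisEtAl2026}, which is recalled in Section~\ref{sec:prelim}. The algorithm knows neither the number of items nor anything about their values, and it faces an adaptive adversary. Our main result is a deterministic polynomial-time algorithm that uses a buffer of size $4n^7$ and returns an EF1 allocation for arbitrary additive goods (Theorem~\ref{thm:goods}) and for arbitrary additive chores (Theorem~\ref{thm:chores}). Since the sequence may end without warning, this means that after \emph{every} arrival, the items in the buffer can be distributed so as to make the whole allocation EF1.

Our starting point is the four-agent algorithm of \citet[Section~5]{NeohTeh2026Frequency}. It selects a few valuable goods online, uses them both to supply the removed good in EF1 comparisons and to cap the values of the other goods, and then balances the unselected goods. We keep this division of labor. With a buffer, selected items can be replaced when better ones arrive, so the selection needs no predictions and works for any number of agents. On its own, however, a cap on the values does not give exact EF1. If all goods have almost the same value and $m$ is not a multiple of $n$, then the removed good is needed just to make up for unequal bundle sizes, and a tiny imbalance among the earlier goods can decide the comparison.

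In Section~\ref{sec:balancing}, we overcome this difficulty by a second selection. For each agent, we reserve items whose values are as far \emph{apart} as possible. All other waiting items then fall into a few narrow classes, and they can be handed out so that the agent's total envy never exceeds the spacing of her reserve (Lemma~\ref{lem:rule}). At the end, the reserves are used to remove all envy toward agents of larger index, while creating little envy in the opposite direction (Proposition~\ref{prop:core}). In Section~\ref{sec:main}, we show that the selected items absorb this remaining envy. For goods, one selected item per agent is enough. Chores need a larger selection, because an agent benefits from a costly chore only when it lies in the bundle of the agent whom she envies.

Finally, in Section~\ref{sec:lower}, we show that the buffer must grow at least linearly with $n$: below size $\lfloor n/2\rfloor$, no positive approximation of EF1 is possible for goods (Theorem~\ref{thm:lower}). The smallest sufficient buffer size for goods therefore lies between $\lfloor n/2\rfloor$ and $4n^7$.

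Our guarantee concerns the complete allocation. Unlike the result of \citet{AmanatidisEtAl2026} for instances with few values, it does not assert that the items allocated so far are EF1 on their own, and it does not cover instances that mix goods and chores.

\subsection{Further Related Work}

\paragraph{Online fair division.}
Without a buffer, an adaptive adversary can force envy that grows with the number of goods \citep{BenadeEtAl2018}. Positive results have therefore relied on restricted valuations \citep{WangWei2025}, predictions \citep{NeohPetersTeh2026,NeohTeh2026Frequency}, weaker fairness notions \citep{NeohTeh2026Gaps,DuSun2026}, or an oblivious adversary \citep{CohenTehWooldridge2026}. Another line of work allows allocated items to be reassigned. \citet{HeEtAl2019} maintain EF1 with $O(m^{3/2})$ reassignments and show that $\Omega(m)$ are needed, and \citet{HuangTeh2026} study reassignments that do not hurt the affected agents. Any earlier item may be reassigned in these models, whereas an item that has left a buffer is never touched again.

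\paragraph{Temporal fair division.}
If the whole sequence is known in advance, one can ask for EF1 after every arrival \citep{CooksonEtAl2025,ElkindEtAl2025}. For three or more agents, this is impossible for goods \citep{HeEtAl2019}, and even every finite approximation fails for chores \citep{Chen2026,Teh2026}. \citet{ChoiLi2026} allow every item to be delayed for a bounded time. A buffer instead bounds the number of delayed items, and a single item may wait for a long time.

\paragraph{Buffers and vector balancing.}
Reordering buffers come from online scheduling \citep{KellererEtAl1997,EnglertEtAl2008,EpsteinEtAl2011}. Our balancing rule combines several known tools. Discarding top classes that are too small is a variant of the matching argument of \citet{AmanatidisEtAl2026}, who also release one item per agent at a time. Envy-free fractional matchings come from the eating procedure of \citet{BogomolnaiaMoulin2001}. Keeping only as many choices undecided as there are constraints is the method of \citet{BaranyGrinberg1981}, and the duality between separated points and covers by short intervals is familiar from clustering \citep{Gonzalez1985,CharikarEtAl2004}. Lastly, combining two allocations with opposite priority orders underlies the double round-robin algorithms of \citet{HeEtAl2019} and \citet{AzizEtAl2022}.

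\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents, numbered $1,\dots,n$, and a set $G$ of $m$ indivisible items. Agent $i$ has an additive valuation $v_i$. The items are \emph{goods} if all values are nonnegative and \emph{chores} if all values are nonpositive; the algorithm knows which case applies. A \emph{partial allocation} $X=(X_1,\dots,X_n)$ consists of disjoint subsets of $G$, and it is an \emph{allocation} if these subsets cover $G$. If $X$ and $Y$ use disjoint sets of items, then $X+Y$ denotes their bundle-wise union. A \emph{round} is a partial allocation in which every agent has exactly one item. Throughout, $d=n(n-1)$ is the number of ordered pairs of distinct agents.

\paragraph{Online setting and buffers.}
The items arrive one per step, and the values of an item are revealed when it arrives. In each step, an algorithm with a \emph{buffer of size $b$} may irrevocably allocate any of the items that have arrived, and it must leave at most $b$ of them unallocated. After the last step, it learns that the sequence has ended and allocates the items in the buffer. The adversary may choose the values, and the moment at which to stop, based on all earlier decisions.

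\subsection{Fairness Notions}

The \emph{envy} of agent $i$ toward agent $j$ in a partial allocation $X$ is
\[
e_{ij}(X)=v_i(X_j)-v_i(X_i).
\]
It may be negative, and it satisfies $e_{ij}(X+Y)=e_{ij}(X)+e_{ij}(Y)$. We say that $X$ is \emph{EF1} if for all distinct $i,j$, either $e_{ij}(X)\le0$, or $e_{ij}(X)\le v_i(g)$ for some $g\in X_j$, or $e_{ij}(X)\le -v_i(g)$ for some $g\in X_i$. For goods and $\alpha\in(0,1]$, we say that $X$ is \emph{$\alpha$-EF1} if for all distinct $i,j$ with $X_j\ne\varnothing$, some $g\in X_j$ satisfies $v_i(X_i)\ge\alpha\, v_i(X_j\setminus\{g\})$.

\begin{definition}
A partial allocation $X$ is \emph{ordered} if it is EF1 and $e_{ij}(X)\le0$ whenever $i<j$.
\end{definition}

\subsection{Completing an Ordered Allocation}

An ordered partial allocation uses the removed item in only one direction of each pair. The other direction remains available for all items that are left.

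\begin{lemma}\label{lem:complete}
For goods and for chores, every ordered partial allocation can be extended to an EF1 allocation.
\end{lemma}

\begin{proof}
Let $X$ be ordered, and assume that some item is unallocated. Add dummy items of value zero until the number of unallocated items is $rn$ for an integer $r$. Let the agents pick these items in the order $n,n-1,\dots,1$, repeated $r$ times, each taking a most valuable remaining item. Call the result $Y$, and let $y_{it}$ be the $t$th pick of agent $i$.

If $i>j$, then $v_i(y_{it})\ge v_i(y_{jt})$ for every $t$. Hence $e_{ij}(X+Y)\le e_{ij}(X)$, and the EF1 condition for this pair carries over from $X$. If $i<j$, then $v_i(y_{it})\ge v_i(y_{j,t+1})$ for every $t<r$, so
\[
e_{ij}(X+Y)\le e_{ij}(Y)\le v_i(y_{j1})-v_i(y_{ir}).
\]
This is at most $v_i(y_{j1})$ for goods and at most $-v_i(y_{ir})$ for chores. If the item in this bound is a dummy, then there is no envy. Deleting the dummies therefore leaves an EF1 allocation.
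\end{proof}

\section{Balancing the Unselected Items}\label{sec:balancing}

In this section, we describe the rule that processes the items that are not selected; the selection itself is specified in Section~\ref{sec:main}. We first show how to extract a round with little envy from a large set of items. We then choose among such rounds so that the envy does not accumulate, and finally remove it in one direction. None of these arguments depends on the signs of the values.

\subsection{Classes and Blocks}

A \emph{classification} of a set $S$ of items for agent $i$ is a partition of $S$ into \emph{classes}, listed so that she values each item of an earlier class at least as much as each item of a later class. The \emph{width} of a class is the difference between her largest and smallest values in it. For a nonempty set $T\subseteq S$, her \emph{top class in $T$} is the first class that intersects $T$.

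\begin{lemma}\label{lem:flat}
Suppose that every agent has a classification of $S$ into at most $k$ classes, and that $|S|>dk$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item There is a nonempty set $T\subseteq S$ such that the top class in $T$ of every agent contains at least $n$ items of $T$.
\item There is a round $X$ of items of $T$ in which every agent $i$ receives an item of her top class in $T$, and $e_{ij}(X)\le0$ for all $j>i$. Moreover, $e_{ij}(X)\le M_i-v_i(X_i)$ for all $j\neq i$, where $M_i$ is her largest value in that class. In particular, her envy is at most the width of that class.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $T=S$. While the top class in $T$ of some agent contains at most $n-1$ items of $T$, delete these items from $T$. This happens at most once for each class of each agent. Hence at most $nk(n-1)=dk$ items are deleted, and $T$ stays nonempty. This proves~(i).

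For~(ii), let the agents $1,\dots,n$ in turn take a most valuable remaining item of $T$ in their top class. Such an item exists by~(i), and it is also a most valuable remaining item of $T$. Thus no agent envies a later agent. The bound involving $M_i$ holds because no item of $T$ is worth more than $M_i$ to agent $i$.
\end{proof}

Repeating such rounds would let the envy toward earlier agents grow without bound. We therefore keep several possible rounds available at once. A \emph{block} is a set $B=B_1\cup\dots\cup B_n$ of items, where $B_i$ consists of $n$ items of $B$ that are most valuable to agent $i$. In particular, $|B|\le n^2$. For $g\in B$, define
\[
\theta_i^B=\min_{h\in B_i}v_i(h),\qquad
u_i^B(g)=\max\{v_i(g)-\theta_i^B,\,0\},\qquad
w_i^B=\max_{h\in B}u_i^B(h).
\]
Let $P_B$ be the polytope of nonnegative matrices $x=(x_{ig})$, indexed by agents $i$ and items $g\in B$, such that $x_{ig}=0$ for $g\notin B_i$, $\sum_g x_{ig}=1$ for every $i$, and $\sum_i x_{ig}\le1$ for every $g$. For $x\in P_B$, let
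\[
f_{ij}^B(x)=\sum_{g\in B}u_i^B(g)\,(x_{jg}-x_{ig}).
\]

\begin{lemma}\label{lem:block}
Every block $B$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Every vertex $x$ of $P_B$ is the indicator matrix of a round $X$, and $e_{ij}(X)\le f^B_{ij}(x)$ for all $i\ne j$.
\item $|f_{ij}^B(x)|\le w_i^B$ for all $x\in P_B$ and $i\ne j$.
\item Some $x\in P_B$ satisfies $f_{ij}^B(x)\le0$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polytope $P_B$ is a face of a bipartite matching polytope, so its vertices are integral. We have $v_i(g)\le\theta_i^B+u_i^B(g)$ for all $g\in B$, with equality for $g\in B_i$. This gives~(i). Part~(ii) holds because $0\le u_i^B\le w_i^B$ and every row of $x$ sums to $1$.

For~(iii), regard each item as one unit of a divisible resource. During the time interval $[0,1)$, every agent $i$ consumes, at unit speed, a most valuable item of $B_i$ that is not yet exhausted. Fewer than $n$ items are exhausted at any time before $1$, so such an item exists, and it is a most valuable unexhausted item of $B$. The consumed amounts form a point $x\in P_B$. At every moment, $u_i^B$ is at least as large on the item consumed by $i$ as on the item consumed by $j$. Integrating over time gives $f_{ij}^B(x)\le0$.
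\end{proof}

\subsection{The Balancing Rule}

Let $L=2n^3$ and $q=(d^2+n)L$, so that $q\le2n^7$. The rule keeps a \emph{pool} $Q$ of waiting items. If $|Q|\ge L$, the \emph{spacing} $\gamma_i$ of agent $i$ is the largest number such that $Q$ contains $L$ items whose values to her differ pairwise by at least $\gamma_i$. We call such a set $K_i$ of $L$ items her \emph{reserve}. The spacing may be zero, and reserves of different agents may overlap. If $|Q|<L$, we set $\gamma_i=0$. The next lemma is the sense in which the reserves cap the differences between values.

\begin{lemma}\label{lem:narrow}
If $|Q|\ge q$, then $Q\setminus(K_1\cup\dots\cup K_n)$ contains a block $B$ with $w_i^B\le\gamma_i/d$ for every agent $i$.
\end{lemma}

\begin{proof}
Fix an agent $i$. Let $p_1$ be her smallest value in $Q$, and let $p_{t+1}$ be her smallest value in $Q$ that exceeds $p_t+\gamma_i$, as long as there is one. If $p_L$ existed, then $Q$ would contain $L$ items whose values differ pairwise by more than $\gamma_i$, contradicting the definition of $\gamma_i$. Hence her values in $Q$ are covered by at most $L-1$ disjoint intervals $[p_t,p_t+\gamma_i]$. Cutting each interval into $d$ equal parts gives a classification with at most $d(L-1)$ classes, each of width at most $\gamma_i/d$.

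The set $S=Q\setminus(K_1\cup\dots\cup K_n)$ has at least $q-nL=d^2L>d\cdot d(L-1)$ items, so Lemma~\ref{lem:flat}(i) yields a set $T\subseteq S$. Let $B_i$ consist of $n$ items of $T$ that are most valuable to agent $i$, and let $B$ be the union of these sets. The top class in $T$ of agent $i$ contains at least $n$ items of $T$. Hence $\theta_i^B$ is at least her smallest value in this class, while no item of $B$ exceeds her largest value in it. Thus $w_i^B\le\gamma_i/d$.
\end{proof}

Besides the pool, the rule maintains a collection $\mathcal O$ of disjoint \emph{open} blocks, the partial allocation $C$ of the items that it has handed out, and numbers $F_{ij}$ for $i\ne j$. Initially, $Q$, $\mathcal O$, and $C$ are empty, and $F_{ij}=0$. Let $\Pi$ be the polytope of all tuples $(x^B)_{B\in\mathcal O}$ with $x^B\in P_B$ that satisfy
\begin{equation}\label{eq:invariant}
F_{ij}+\sum_{B\in\mathcal O}f_{ij}^B(x^B)\le0\qquad\text{for all }i\ne j.
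\end{equation}
When the rule receives an item, it adds the item to $Q$ and then repeats the following two steps as long as $|Q|\ge q$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item Compute the reserves, and find a block as in Lemma~\ref{lem:narrow}. Remove its items from $Q$ and add the block to $\mathcal O$.
\item Compute a vertex $(x^B)_{B\in\mathcal O}$ of $\Pi$. \emph{Close} every block $B$ for which $x^B$ is a vertex of $P_B$: allocate the corresponding round and add it to $C$, increase each $F_{ij}$ by $f_{ij}^B(x^B)$, return the other items of $B$ to $Q$, and remove $B$ from $\mathcal O$.
\end{enumerate}

\begin{lemma}\label{lem:rule}
The balancing rule is well defined. Whenever it has finished processing an item, it holds at most $2n^7+n^4$ unallocated items, and $e_{ij}(C)\le\gamma_i$ for all $i\ne j$. Moreover, if $C$ is nonempty, then $|Q|\ge L$.
\end{lemma}

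\begin{proof}
The inequalities~\eqref{eq:invariant} hold initially. If they can be satisfied before a block is opened, then by Lemma~\ref{lem:block}(iii) they can be satisfied afterwards. Closing a block moves its term from the sum into $F_{ij}$, so the remaining components of the chosen vertex still satisfy them. Hence $\Pi$ is always nonempty.

We claim that at most $d$ blocks remain open after step~(2). Otherwise, for more than $d$ blocks $B$, the point $x^B$ is not a vertex of $P_B$, so there is a matrix $z^B\ne0$ with $x^B\pm z^B\in P_B$. Since each $f_{ij}^B$ is linear, the $d$ homogeneous equations $\sum_B\lambda_B f_{ij}^B(z^B)=0$ have a nonzero solution, which we scale so that all $|\lambda_B|\le1$. Then both $(x^B+\lambda_Bz^B)_B$ and $(x^B-\lambda_Bz^B)_B$ lie in $\Pi$, where the other components are unchanged. This contradicts the choice of a vertex of $\Pi$.

Every closed block allocates $n$ items, so at most $d+m/n$ blocks are ever opened, and the loop terminates. At that point, the pool has fewer than $q\le2n^7$ items, and the open blocks have at most $dn^2\le n^4$ items.

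Items leave the pool only in step~(1), which leaves all current reserves in the pool. Hence the spacings never decrease, and $|Q|\ge L$ from the first opening onward. In particular, every open block satisfies $w_i^B\le\gamma_i/d$ for the \emph{current} spacing $\gamma_i$. Taking any point of $\Pi$ and applying parts~(i) and~(ii) of Lemma~\ref{lem:block}, we obtain
\[
e_{ij}(C)\le F_{ij}\le-\sum_{B\in\mathcal O}f_{ij}^B(x^B)\le d\cdot\frac{\gamma_i}{d}=\gamma_i.\qedhere
\]
\end{proof}

\subsection{Removing the Envy in One Direction}

Suppose that the agents pick one item each from the reserve of agent $i$. Then she beats every later agent by at least $\gamma_i$, which cancels her envy toward them in $C$. We do this once for each agent, using Lemma~\ref{lem:flat} to limit the envy toward earlier agents.

\begin{proposition}\label{prop:core}
Suppose that $C$ is nonempty and that, for every agent $i$, her values for the items of $Q$ lie in an interval of length $a_i$. Then $C$ can be extended by items of $Q$ to a partial allocation $X$ such that
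\[
e_{ij}(X)\le0\quad\text{for }i<j,\qquad\text{and}\qquad
e_{ij}(X)\le\frac{n+1}{2n+1}\,a_i\quad\text{for }i>j.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rule}, we have $|Q|\ge L$, so the reserves exist. Cutting the interval of agent $i$ into $2n+1$ equal parts gives her a classification of $Q$ whose classes have width at most $a_i/(2n+1)$.

We construct rounds $R^1,\dots,R^n$ in this order. Let $S_t$ be the reserve $K_t$ without the items used in $R^1,\dots,R^{t-1}$. Since $d(2n+2)=2n^3-2n<L$, we have $|S_t|\ge L-d>d(2n+1)$. Let $R^t$ be the round that Lemma~\ref{lem:flat}(ii) provides for $S_t$, and let $X=C+R^1+\dots+R^n$.

If $i<j$, then $e_{ij}(R^t)\le0$ for every $t$. The items of $i$ and $j$ in $R^i$ are distinct members of $K_i$, so in fact $e_{ij}(R^i)\le-\gamma_i$. Together with $e_{ij}(C)\le\gamma_i$, this gives $e_{ij}(X)\le0$.

If $i>j$, then $e_{ij}(R^t)\le a_i/(2n+1)$ for every $t$. Furthermore, the $L$ values of $K_i$ lie in an interval of length $a_i$, so
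\[
e_{ij}(C)\le\gamma_i\le\frac{a_i}{L-1}\le\frac{a_i}{2n+1}.
\]
Adding these $n+1$ bounds completes the proof.
\end{proof}

\section{EF1 with a Bounded Buffer}\label{sec:main}

We now complete the algorithm by specifying the selection. Selected items stay in the buffer, and an item is passed to the balancing rule as soon as it is not selected. The selection has two tasks. It must provide the caps $a_i$ for Proposition~\ref{prop:core}, and it must absorb the envy that the proposition leaves.

\subsection{Goods}

We select one good $s_i$ for each agent $i$. Once $n$ goods have arrived, the agents $1,\dots,n$ in turn choose a most valuable remaining one as $s_i$. Each later good is carried past the agents $1,\dots,n$ in this order. If agent $i$ strictly prefers the carried good to $s_i$, the two are exchanged. The good that is carried past agent $n$ goes to the balancing rule. Let $a_i=v_i(s_i)$.

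\begin{lemma}\label{lem:select}
After each arrival from the $n$th onward, $v_i(s_j)\le a_i$ for all $i<j$, and $v_i(g)\le a_i$ for every agent $i$ and every good $g$ that has been passed to the balancing rule.
\end{lemma}

\begin{proof}
The claim holds after the first $n$ arrivals. During a later arrival, $a_i$ does not decrease, and the good carried past agent $i$ is worth at most the new $a_i$ to her. Every good that ends up with a later agent or is passed on in this step is either this carried good or one of the previous goods $s_{i+1},\dots,s_n$. The claim follows by induction.
\end{proof}

\begin{theorem}\label{thm:goods}
For any number $n$ of agents with additive valuations over goods, a deterministic polynomial-time online algorithm with a buffer of size $4n^7$ returns an EF1 allocation.
\end{theorem}

\begin{proof}
We run the selection together with the balancing rule. By Lemma~\ref{lem:rule}, at most $n+2n^7+n^4\le4n^7$ goods are unallocated after each step.

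Suppose that the sequence ends. If $C$ is empty, then it is ordered, and we apply Lemma~\ref{lem:complete}. Otherwise, Lemma~\ref{lem:select} shows that the values of agent $i$ in $Q$ lie in $[0,a_i]$. Let $X$ be given by Proposition~\ref{prop:core}, and let $Y$ be the round that gives $s_i$ to each agent $i$. For $i<j$, both $e_{ij}(X)$ and $e_{ij}(Y)$ are nonpositive. For $i>j$,
\[
e_{ij}(X+Y)\le\frac{n+1}{2n+1}\,a_i+v_i(s_j)-a_i\le v_i(s_j).
\]
Thus $X+Y$ is ordered. Lemma~\ref{lem:complete} extends it by the remaining goods, including those in open blocks, to an EF1 allocation. This allocation extends $C$, so it respects all earlier decisions. The running time is verified in Appendix~\ref{app:time}.
\end{proof}

\subsection{Chores}

Write $c_i=-v_i$ for the cost function of agent $i$. A single round of selected items no longer suffices. To absorb the envy of agent $i$, the \emph{other} bundles must contain chores that are costly for her, and different agents may find different chores costly. We therefore use one round for each agent.

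Let $s=3n^2$. For each agent $i$, let $Z_i$ be the set of the $2ds$ chores so far that are most costly for her, with ties broken in favor of earlier chores; until $2ds$ chores have arrived, $Z_i$ contains all of them. A chore is selected as long as it belongs to some $Z_i$. Note that a chore that is outside $Z_i$ never enters it later. Let $a_i=\min_{g\in Z_i}c_i(g)$, so that every chore outside $Z_i$ costs agent $i$ at most $a_i$.

\begin{lemma}\label{lem:chores}
Suppose that at least $2ds$ chores have arrived. Then there is a partial allocation $Y$ of selected chores such that $e_{ij}(Y)\le0$ for all $i<j$, and every agent $i$ has a chore $z_i\in Y_i$ with
\[
e_{ij}(Y)\le c_i(z_i)-\frac{n+1}{2n+1}\,a_i\qquad\text{for all }j\ne i.
\]
\end{lemma}

The proof is in Appendix~\ref{app:chores}. The $t$th round is taken from $Z_t$, which ensures that agent $t$ receives a chore of cost at least $a_t$. Below its cap, an agent's cost range is cut into narrow classes, as before. Above the cap, her classes may be wide, but each of them is used in at most one round, so the resulting envy telescopes.

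\begin{theorem}\label{thm:chores}
For any number $n$ of agents with additive valuations over chores, a deterministic polynomial-time online algorithm with a buffer of size $4n^7$ returns an EF1 allocation.
\end{theorem}

\begin{proof}
At most $2nds\le6n^5$ chores are selected at any time. By Lemma~\ref{lem:rule}, the buffer therefore holds at most $6n^5+2n^7+n^4\le4n^7$ chores after each step.

If $C$ is empty at the end, we apply Lemma~\ref{lem:complete}. Otherwise, some chore is not selected, so more than $2ds$ chores have arrived. The values of agent $i$ in $Q$ lie in $[-a_i,0]$. Take $X$ from Proposition~\ref{prop:core} and $Y$ from Lemma~\ref{lem:chores}. Then $e_{ij}(X+Y)\le0$ for $i<j$, and $e_{ij}(X+Y)\le c_i(z_i)$ for $i>j$. Hence $X+Y$ is ordered, and Lemma~\ref{lem:complete} finishes the allocation. For the running time, see Appendix~\ref{app:time}.
\end{proof}

\subsection{Related Models}

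\paragraph{One allocation per step.}
\citet{AmanatidisEtAl2026} also consider a mode in which at most one item may be allocated in each step. Both theorems hold in this mode with the same buffer size. Items whose recipients have been decided wait in a queue, and one of them is released in every step in which the queue is nonempty. In such a step, the number of stored items does not increase. In any other step, only undecided items are stored.

\paragraph{Provisional assignments.}
Instead of storing the buffered items, one can lend them to the agents according to the allocation that would be returned if the sequence ended now. This gives a complete EF1 allocation after every arrival. At any time, all but $4n^7$ of the items have their final owners, and so each arrival causes at most $4n^7$ reassignments in the sense of \citet{HeEtAl2019}.

\section{Impossibility with Small Buffers}\label{sec:lower}

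In this section, we show that the buffer cannot be sublinear in $n$, even if we only ask for an approximation. The construction adapts the known two-agent adversary for algorithms without a buffer \citep[see][]{NeohPetersTeh2026,WangWei2025}. We play it against many pairs of agents in parallel, and pause a pair whenever one of its goods is in the buffer.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ and every $\alpha\in(0,1]$, no online algorithm with a buffer of size less than $\lfloor n/2\rfloor$ guarantees $\alpha$-EF1 for goods.
\end{theorem}

\begin{proof}
Let $K>1/\alpha$, and form $\lfloor n/2\rfloor$ disjoint pairs of agents. Each good is created for one pair and is worthless to all other agents, whom we call the \emph{outsiders} of that pair. We first describe the goods of a single pair, assuming that each of them is allocated before the next one is created. There are three stages. A stage ends when a member of the pair receives one of its goods or some outsider receives two of its goods, so it has at most $n-1$ goods.

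\paragraph{Stage 1.}
The goods are worth $1$ to both members. If an outsider receives two of them, then $\alpha$-EF1 is violated, since both members have value $0$. Otherwise, call the member who receives a good agent $i$, and call the other member agent $j$.

\paragraph{Stage 2.}
The goods are worth $K$ to $i$ and $1/K$ to $j$. If $i$ receives one, then $j$ has value $0$ and values two goods of $i$ positively. If an outsider receives two, then $i$ has value $1$ and values two goods in that bundle at $K$. Both outcomes violate $\alpha$-EF1, so we may assume that $j$ receives a good.

\paragraph{Stage 3.}
The goods are worth $K$ to both members. If $i$ receives one, then $j$ has value $1/K$ and values two goods of $i$ at $1$ or more. If $j$ receives one or an outsider receives two, then $i$ has value $1$ and values two goods in a single other bundle at $K$. Every outcome violates $\alpha$-EF1.

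\medskip
Since the buffer holds fewer goods than there are pairs, after every step some pair has no good in the buffer. The adversary presents the next good of such a pair. Each pair thus has at most one unallocated good at a time, and it reaches a violation once at most $3(n-1)$ of its goods have been allocated. Hence some pair eventually reaches a violation, and the adversary then ends the sequence. The goods that are still in the buffer belong to other pairs and are worthless to this pair, so the violation persists in the final allocation.
\end{proof}

\section{Conclusion}

We have shown that exact EF1 is achievable online for arbitrary additive goods or chores, without any knowledge of the future, if polynomially many decisions in the number of agents may be kept open. For goods, a linear number is necessary even for an approximation. The algorithm selects items of large value to cap the values of the other items, and reserves items with well-separated values to cap their differences.

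The main quantitative question is the right exponent between $n$ and $n^7$. We also do not know whether the result extends to mixtures of goods and chores. The balancing rule applies to them unchanged, but Lemma~\ref{lem:complete} and both selection rules rely on all values having the same sign. Finally, it would be interesting to find out whether a bounded buffer allows EF1 to be combined with a guarantee on efficiency.

\appendix

\section{Proof of Lemma~\ref{lem:chores}}\label{app:chores}

\begin{proof}
Let $Z=Z_1\cup\dots\cup Z_n$. We give each agent $i$ the following classification of $Z$, listed in order of increasing cost. The chores of cost at most $a_i$ form at most $2n+1$ \emph{low} classes, obtained by cutting $[0,a_i]$ into equal parts. The chores of cost larger than $a_i$ all belong to $Z_i$, so there are at most $2ds$ of them. We sort them by cost and split them into at most $2d$ \emph{high} classes, each consisting of at most $s$ consecutive chores. In total, each agent has at most $2n+1+2d=2n^2+1$ classes.

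\paragraph{Constructing the rounds.}
We construct rounds $R^1,\dots,R^n$ in this order. A high class of agent $i$ is \emph{spent} once she has received one of its chores. Let $S_t$ be obtained from $Z_t$ by deleting the chores used in $R^1,\dots,R^{t-1}$ and all chores of the classes spent in these rounds. The earlier rounds use at most $d$ chores and spend at most $d$ classes, so
\[
|S_t|\ge2ds-d-ds=d(3n^2-1)>d(2n^2+1).
\]
Let $R^t$ be the round that Lemma~\ref{lem:flat}(ii) provides for $S_t$ with the classifications restricted to $S_t$, and let $Y=R^1+\dots+R^n$. Then $e_{ij}(Y)\le0$ for $i<j$.

\paragraph{Bounding the envy.}
Fix distinct agents $i$ and $j$, and let $z_i$ be a most costly chore of $Y_i$ for agent $i$. Her chore in $R^i$ belongs to $Z_i$, so $c_i(z_i)\ge a_i$.

A round in which she receives a chore of a low class contributes at most $a_i/(2n+1)$ to $e_{ij}(Y)$, and there are at most $n$ such rounds. In the other rounds, she receives chores of high classes $H_1,\dots,H_r$. These classes are distinct, because spent classes are deleted, and we list them in order of increasing cost. Let $x_\ell$ be her smallest cost in $H_\ell$, and let $y_\ell$ be the cost of the chore that she receives from $H_\ell$. By Lemma~\ref{lem:flat}(ii), the corresponding round contributes at most $y_\ell-x_\ell$. If $r\geq1$, then
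\[
a_i\le x_1\le y_1\le x_2\le y_2\le\dots\le x_r\le y_r\le c_i(z_i),
\]
so these rounds contribute at most $c_i(z_i)-a_i$ in total. The same bound holds for $r=0$, since $c_i(z_i)\ge a_i$. Altogether,
\[
e_{ij}(Y)\le\frac{n}{2n+1}\,a_i+c_i(z_i)-a_i=c_i(z_i)-\frac{n+1}{2n+1}\,a_i.\qedhere
\]
\end{proof}

\section{Running Time}\label{app:time}

Assume that the values are rational numbers given in binary. The selection rules, the classifications, and the procedures in Lemmas~\ref{lem:complete} and~\ref{lem:flat} require only sorting, comparisons, and elementary arithmetic. The spacing $\gamma_i$ is the difference between the values of two items in the pool. For each candidate difference, a greedy scan of the sorted values decides whether $L$ items with that separation exist, so spacings and reserves can be computed in polynomial time.

Step~(2) of the balancing rule is executed at most $d+m/n$ times. The polytope $\Pi$ involves at most $d+1$ blocks, each with $n^2$ variables that are not fixed to zero. The coefficients in~\eqref{eq:invariant} are zero or differences of input values, and each $F_{ij}$ is a signed sum of at most $2m$ such numbers. No fractional solution is carried over from one execution to the next. Hence $\Pi$ always has a description of polynomial size, and a vertex can be found in polynomial time by linear programming. The eating procedure in Lemma~\ref{lem:block} serves only to prove feasibility and is never run.

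\end{document}
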